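\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\C{\mathbb{C}}
\def\BB{\mathrm{B}}
\def\MM{\mathrm{M}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Glimm}{Glimm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pure states and derivations]{Pure states and derivations implemented by Haagerup tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Gogi\'c's theorem that a derivation of a $C^*$-algebra $A$ implemented by a tensor in $A\otimes_h A$ is inner when $A$ is prime, or quasicentral with Hausdorff primitive spectrum. The implementing element is obtained by slicing the tensor with pure states, and quasicentrality turns out to be unnecessary. We also write down an outer derivation of the form $x\mapsto pxq-qxp$, and apply the method to quasicentral algebras with $3$-primal Glimm ideals.
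\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra. Each tensor $t=\sum_n a_n\otimes b_n$ in the Haagerup tensor product $A\otimes_h A$ acts on $A$ as the completely bounded map
$$\theta_A(t):x\mapsto \sum_n a_nxb_n.$$
Gogi\'c asked when the derivations in the image $\im\theta_A$ must be inner. His main result \cite[Theorems 4.3 and 5.6]{Gog1} says the following about a derivation $\delta\in\im\theta_A$.
\begin{itemize}
\item[(I)] If $A$ is prime, then $\delta$ is inner in $A$, and $\delta=0$ if $A$ has no unit.
\item[(II)] If the primitive spectrum $\Prim(A)$ is Hausdorff, then $\delta$ is smooth and is implemented by a multiplier of $A$. If in addition $A$ is quasicentral, then $\delta$ is inner in $A$.
\end{itemize}

The proofs in \cite{Gog1} rest on the theorem of Haagerup and Mathieu that $\theta_A$ is isometric for prime $A$ \cite[5.4.11]{Ara}. For (I) it is combined with Smith's strongly independent expansions of tensors \cite{Smi}, and the later treatment in \cite{Gog3} takes the same route. For (II) it is combined with Somerset's continuity theorem for quotient Haagerup norms \cite[Proposition 2]{Som}, with the theorem of Akemann, Elliott, Pedersen and Tomiyama that smooth derivations are implemented by multipliers \cite[2.4]{AEPT}, and with a study of unitizations of quasicentral algebras. In \cite[Theorem 1.5]{Gog2} innerness was extended, in the setting of $C^*$-bundles, to unital algebras with prime Glimm ideals.\footnote{Our account of \cite{Gog2} is based on its abstract and on the summary in \cite{Gog3}.}

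Here we prove (I) and (II) without any of these results. About the Haagerup norm we use only its definition. The point is that, for a pure state $\varphi$, the explicit element
$$s_\varphi=\sum_n\varphi(b_n)a_n\in A$$
implements $\delta$ in the GNS representation of $\varphi$ and depends norm-continuously on $\varphi$. This is shown in Section 3.

Section 4 proves (I): on a prime algebra, any one of the elements $s_\varphi$ implements $\delta$.

Section 5 proves (II) by patching the $s_\varphi$ with partitions of unity. The construction never leaves $A$, so $\delta$ is inner in $A$ whether or not $A$ is quasicentral. This answers \cite[Question 5.7]{Gog1}.

The last two sections are not needed for (I) and (II). Section 6 gives a short replacement for the construction of an outer elementary derivation in \cite[Section 6]{Gog1}. Section 7 uses the same lemmas to prove the conjecture on primal Glimm ideals made in the introduction of \cite{Gog1}. We have not found an earlier solution of the question or of the conjecture.

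Several ideas are borrowed. Slice maps are already used, for a different step, in \cite[Theorem 4.3]{Gog1}. The rank-one computation in Lemma \ref{slice} is the classical proof that derivations of $\BB(\HH)$ are inner (cf.\ \cite{Che}). The iteration in Lemma \ref{glue} is the one from Michael's selection theorem \cite{Mic}, and we carry it out in full.

\section{Notation and Preliminaries}

Throughout, $A$ is a nonzero $C^*$-algebra with center $Z(A)$, and ideals are closed and two-sided. We call $A$ \textit{quasicentral} if $Z(A)\not\subseteq P$ for every $P\in\Prim(A)$. The space of derivations on $A$ is $\Der(A)$. A derivation is \textit{inner in $A$} if it equals $\delta_a:x\mapsto ax-xa$ for some $a\in A$. For $\delta\in\Der(A)$ and $P\in\Prim(A)$, we write $\delta_P$ for the induced derivation of $A/P$, and we call $\delta$ \textit{smooth} if $P\mapsto\|\delta_P\|$ is continuous. For a pure state $\varphi$, let $P_\varphi$ be the kernel of its GNS representation.

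Besides Kaplansky's density theorem, we use three textbook facts.
\begin{itemize}
\item[(F1)] The surjection $\varphi\mapsto P_\varphi$ from the pure states, with the weak$^*$ topology, onto $\Prim(A)$ is open \cite[3.4.11]{Dix}.
\item[(F2)] If $\Prim(A)$ is Hausdorff, then it is locally compact and each function $P\mapsto\|a+P\|$ $(a\in A)$ belongs to $C_0(\Prim(A))$ \cite[4.4.4, 4.4.5]{Ped}.
\item[(F3)] (Dauns--Hofmann) For $f\in C_b(\Prim(A))$ and $a\in A$ there is an element $fa\in A$ with $fa+P=f(P)a+P$ for all $P\in\Prim(A)$ \cite[A.34]{RW}.
\end{itemize}
For smoothness, but not for innerness, we also use Stampfli's formula \cite[Theorem 4]{Sta}: if $T\in\BB(\HH)$, then the norm of $\delta_T$ on $\BB(\HH)$ is
\begin{equation}\label{stampfli}
\|\delta_T\|=2\inf_{\lambda\in\C}\|T-\lambda1\|.
\end{equation}

The Haagerup norm of an algebraic tensor is the infimum of the numbers $\|\sum a_na_n^*\|^{1/2}\|\sum b_n^*b_n\|^{1/2}$ over its finite representations $\sum a_n\otimes b_n$. The map $\theta_A$ is contractive because of the row-column inequality
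\begin{equation}\label{rc}
\Big\|\sum a_nxb_n\Big\|\le\Big\|\sum a_na_n^*\Big\|^{1/2}\|x\|\,\Big\|\sum b_n^*b_n\Big\|^{1/2},
\end{equation}
which holds in every $C^*$-algebra. Any $t\in A\otimes_hA$ is a sum of algebraic tensors $t_j$ with $\sum\|t_j\|_h<\infty$. After rescaling, $t_j$ has a representation in which both $\|\sum a_na_n^*\|$ and $\|\sum b_n^*b_n\|$ are at most $\|t_j\|_h+2^{-j}$. Listing these representations one after another, we can write each $\delta\in\im\theta_A$ as
\begin{equation}\label{series}
\delta(x)=\sum_{n=1}^\infty a_nxb_n,\quad\text{where}\quad u:=\sum_{n=1}^\infty a_na_n^*\quad\text{and}\quad v:=\sum_{n=1}^\infty b_n^*b_n
\end{equation}
converge in norm. Whenever $\delta\in\im\theta_A$ is given, we fix such a representation.

\section{Slices by pure states}

Let $\delta\in\Der(A)\cap\im\theta_A$. For a state $\varphi$ of $A$ put
$$s_\varphi:=\sum_{n=1}^\infty\varphi(b_n)a_n\in A.$$
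Since $|\varphi(b_n)|^2\le\varphi(b_n^*b_n)$, inequality (\ref{rc}) shows that this series converges uniformly in $\varphi$, and that for every ideal $J$
\begin{equation}\label{bound}
\|s_\varphi+J\|^2\le\|u+J\|\,\varphi(v).
\end{equation}
By uniform convergence, the affine map $\varphi\mapsto s_\varphi$ is weak$^*$-to-norm continuous. Hence, by (F1), for pure $\varphi$ and $\varepsilon>0$ the set
$$U(\varphi,\varepsilon):=\{P_\psi:\ \psi\text{ a pure state},\ \|s_\psi-s_\varphi\|<\varepsilon\}$$
is an open neighborhood of $P_\varphi$.

\begin{lemma}\label{slice}
If $\varphi$ is a pure state, then $\delta(x)-\delta_{s_\varphi}(x)\in P_\varphi$ for all $x\in A$.
\end{lemma}

\begin{proof}
Write $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$, with $\pi$ irreducible on $\HH$ and $\|\xi\|=1$, and define
$$D(X):=\sum_{n=1}^\infty\pi(a_n)X\pi(b_n)\qquad(X\in\BB(\HH)).$$
By (\ref{rc}) the series converges uniformly on bounded sets, so $D$ is strongly continuous on bounded sets. Since $D\circ\pi=\pi\circ\delta$, Kaplansky's density theorem shows that $D$ is a derivation of $\BB(\HH)$.

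For $\eta\in\HH$ let $e_\eta:=\langle\,\cdot\,,\xi\rangle\eta$. Then
\begin{equation}\label{rankone}
D(e_\eta)\xi=\sum_{n=1}^\infty\varphi(b_n)\pi(a_n)\eta=\pi(s_\varphi)\eta.
\end{equation}
Apply $D$ to the identity $e_{X\eta}=Xe_\eta$ and evaluate at $\xi$. This gives
$$\pi(s_\varphi)X\eta=D(X)\eta+X\pi(s_\varphi)\eta.$$
Taking $X=\pi(x)$ proves the lemma.
\end{proof}

\section{Derivations on prime $C^*$-algebras}

\begin{theorem}\label{prime}
Suppose that $A$ is prime and $\delta\in\Der(A)\cap\im\theta_A$. Then $\delta=\delta_{s_\varphi}$ for every pure state $\varphi$. If $A$ has no unit, then $\delta=0$.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$. The nonempty open set $U:=U(\varphi,\varepsilon)$ equals $\{P:J\not\subseteq P\}$ for some nonzero ideal $J$. The ideal $J\cap\bigcap_{P\in U}P$ lies in every primitive ideal, so it is zero. Primeness gives $\bigcap_{P\in U}P=0$, and therefore $\|y\|=\sup_{P\in U}\|y+P\|$ for all $y\in A$. By Lemma \ref{slice}, modulo each $P\in U$ the derivation $\delta$ is implemented by an element within $\varepsilon$ of $s_\varphi$. Thus $\|\delta-\delta_{s_\varphi}\|\le2\varepsilon$, which proves the first assertion.

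By (\ref{bound}) we now have $\|\delta\|^2\le4\|u\|\varphi(v)$ for all pure $\varphi$. If $\delta\ne0$, it follows that $\rho(v)\ge\kappa1$ for some $\kappa>0$, where $\rho$ is the direct sum of the GNS representations of the pure states. Then $\rho(v)$ is invertible, so $1\in C^*(\rho(v))\subseteq\rho(A)$. Since $\rho$ is faithful, $A$ is unital.
\end{proof}

\section{Derivations on $C^*$-algebras with Hausdorff primitive spectrum}

In this section the next lemma is applied to $X=\Prim(A)$. We state it for a general family of ideals in order to use it again in Section 7.

\begin{lemma}\label{glue}
Let $X$ be a family of ideals of $A$ with zero intersection, equipped with a locally compact Hausdorff topology for which \textup{(F3)} holds with $X$ in place of $\Prim(A)$. For $J\in X$ let $C_J\subseteq A$ be a nonempty convex set with $C_J+J=C_J$. Suppose that for every $c\in A$ the function
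$$d_c(J):=\dist(c,C_J)$$
is upper semicontinuous on $X$ and vanishes at infinity. Then $d_a=0$ for some $a\in A$.
\end{lemma}

\begin{proof}
We claim that if $d_c<r$ on $X$, then there is $c'\in A$ with $\|c'-c\|\le r$ and $d_{c'}<r/2$ on $X$. This suffices: $d_0$ is bounded, so iteration from $c=0$ gives a Cauchy sequence, and its limit $a$ satisfies $d_a=0$.

Choose a compact set $K$ outside which $d_c<r/2$. For each $J\in K$ there is $y\in A$ with $\|y\|<r$ and $c+y\in C_J$, and then $d_{c+y}<r/2$ near $J$. So $K$ is covered by open sets $V_1,\dots,V_m$ for which there are $y_i\in A$ with $\|y_i\|<r$ and $d_{c+y_i}<r/2$ on $V_i$. Take continuous functions $f_i\ge0$ with compact support in $V_i$ such that $\sum f_i\le1$, with equality on $K$. Put
$$c':=c+\sum_{i=1}^m f_iy_i.$$
Then $\|c'-c\|=\sup_{J\in X}\|\sum_i f_i(J)y_i+J\|\le r$. Modulo any $J\in X$, the element $c'$ equals the convex combination
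$$\Big(1-\sum_i f_i(J)\Big)c+\sum_i f_i(J)(c+y_i).$$
Every point that has nonzero weight here is at distance less than $r/2$ from the convex set $C_J$. Hence $d_{c'}(J)<r/2$.
\end{proof}

\begin{theorem}\label{hausdorff}
Suppose that $\Prim(A)$ is Hausdorff and $\delta\in\Der(A)\cap\im\theta_A$. Then $\delta$ is inner in $A$ and smooth.
\end{theorem}

\begin{proof}
For $P\in\Prim(A)$ and $c\in A$ put
$$C_P:=\conv\{s_\varphi:\ \varphi\text{ pure},\ P_\varphi=P\}+P,\qquad d_c(P):=\dist(c,C_P).$$
By Lemma \ref{slice}, every element of $C_P$ implements $\delta$ modulo $P$. Hence
\begin{equation}\label{dist}
\|(\delta-\delta_c)_P\|\le2d_c(P).
\end{equation}

\textit{Innerness.} By (\ref{bound}) we have $d_c(P)\le\|c+P\|+\|u+P\|^{1/2}\|v\|^{1/2}$, so $d_c$ vanishes at infinity by (F2). To see that it is upper semicontinuous, let $d_c(P)<r$. There are $\varepsilon>0$ and a finite convex combination $s=\sum_j\lambda_js_{\varphi_j}$, with all $P_{\varphi_j}=P$, such that $\|c-s+P\|<r-\varepsilon$. The set
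$$\{Q:\ \|c-s+Q\|<r-\varepsilon\}\cap\bigcap_jU(\varphi_j,\varepsilon)$$
is an open neighborhood of $P$. For $Q$ in this set, each $s_{\varphi_j}$ is within $\varepsilon$ of $C_Q$. The same is then true of $s$, and so $d_c(Q)<r$.

Lemma \ref{glue} now provides $a\in A$ with $d_a=0$, and (\ref{dist}) gives $\delta=\delta_a$.

\textit{Smoothness.} The function $P\mapsto\|\delta_P\|=\sup_{\|x\|\le1}\|\delta(x)+P\|$ is lower semicontinuous by (F2), and $d_0$ is upper semicontinuous. So it is enough to prove $\|\delta_P\|=2d_0(P)$. One inequality is (\ref{dist}).

For the other, let $\pi$ be an irreducible representation on $\HH$ with kernel $P$, and put $T:=\pi(a)$. By Kaplansky's density theorem, the map $D$ from the proof of Lemma \ref{slice} equals $\delta_T$, and $\|\delta_T\|=\|\delta_P\|$. If $\varphi$ is the state given by a unit vector $\xi\in\HH$, then (\ref{rankone}) reads
$$\pi(s_\varphi)=T-\langle T\xi,\xi\rangle1.$$
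Consequently $d_0(P)\le\|T-\mu1\|$ for every $\mu$ in the closed convex hull $W$ of the numerical range of $T$. Given $\lambda\in\C$, let $\mu$ be the point of $W$ nearest to $\lambda$. For a unit vector $\xi$ and $w:=\langle T\xi,\xi\rangle\in W$ we have
$$\|(T-\lambda1)\xi\|^2-\|(T-\mu1)\xi\|^2=|w-\lambda|^2-|w-\mu|^2\ge0.$$
Thus $d_0(P)\le\|T-\lambda1\|$ for all $\lambda\in\C$, and (\ref{stampfli}) yields $2d_0(P)\le\|\delta_P\|$.
\end{proof}

This completes the proof of (I) and (II).

\section{An explicit outer elementary derivation}

In \cite[Example 6.1]{Gog1} an outer derivation in $\im\theta_A$ is found on a unital separable $2$-subhomogeneous algebra, by showing that its elementary operators form a closed space while its inner derivations do not. On another such algebra a direct calculation is enough. The algebra itself is a familiar one from the theory of primal ideals (cf.\ \cite[Example 4.12]{Arc}).

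\begin{example}\label{outer}
Let $B:=\MM_2(\C)\oplus\MM_2(\C)\oplus\MM_2(\C)$, and let $A$ be the $C^*$-algebra of convergent sequences in $B$ whose limit has the form
$$\Delta(\alpha,\beta,\gamma):=\diag(\alpha,\beta)\oplus\diag(\beta,\gamma)\oplus\diag(\gamma,\alpha)\qquad(\alpha,\beta,\gamma\in\C).$$
Let $p,q\in A$ be the constant sequences with values $\Delta(1,0,0)$ and $\Delta(0,1,0)$. Then
$$\delta(x):=pxq-qxp$$
is an outer derivation of $A$.

Indeed, $p$ vanishes in the second summand and $q$ in the third. Computing in the first summand, we get $\delta(x)_n=hx_n-x_nh$ with $h:=\diag(1,0)\oplus0\oplus0$. So $\delta$ is a derivation. If $\delta=\delta_c$ with $c\in A$, then every $c_n-h$ is central in $B$, and hence so is the limit $\Delta(\alpha,\beta,\gamma)-h$. This means $\alpha-1=\beta=\gamma=\alpha$, a contradiction.
\end{example}

\section{Derivations on $C^*$-algebras with $3$-primal Glimm ideals}

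Call two primitive ideals equivalent if no function in $C_b(\Prim(A))$ separates them. The intersections of the equivalence classes are the \textit{Glimm ideals}, and they form the set $\Glimm(A)$. If $A$ is unital, then $G\mapsto G\cap Z(A)$ identifies $\Glimm(A)$ with the compact maximal ideal space of $Z(A)$, and the functions $G\mapsto\|x+G\|$ $(x\in A)$ are upper semicontinuous on it (see \cite{AS}). An ideal $G$ is \textit{$n$-primal} if, whenever $n$ ideals have zero product, one of them lies in $G$. It is \textit{primal} if this holds for all $n$, as it does for prime ideals.

The following statement was conjectured in \cite{Gog1} for primal Glimm ideals. As in \cite{Gog2}, we work over the spectrum of the center.

\begin{theorem}\label{primal}
Suppose that $A$ is quasicentral and that its Glimm ideals are $3$-primal. Then every $\delta\in\Der(A)\cap\im\theta_A$ is inner in $A$.
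\end{theorem}

\begin{proof}
Assume first that $A$ is unital. We claim that pure states $\varphi,\psi,\chi$ which vanish on the same Glimm ideal $G$ satisfy
\begin{equation}\label{three}
\chi\big(\delta(x)-\delta_{s_\varphi}(x)\big)=0\quad(x\in A),\qquad\chi(s_\varphi-s_\psi)=\psi(s_\varphi).
\end{equation}
Suppose to begin with that $P_\varphi=P_\psi=P_\chi=P$. Lemma \ref{slice} gives the first identity. It also shows that $s_\varphi-s_\psi$ is central, hence scalar, modulo $P$, so $\chi$ and $\psi$ agree on it. Moreover $\psi(s_\psi)=0$, by (\ref{rankone}) for $\psi$ with $\eta=\xi$, because $eD(e)e=0$ for every projection $e$. This gives the second identity.

In general, take weak$^*$ open neighborhoods of $\varphi,\psi,\chi$ among the pure states. By (F1) their images have the form $\{P:J_i\not\subseteq P\}$ $(i=1,2,3)$ for ideals $J_i\not\subseteq G$. Then $J_1J_2J_3\ne0$, so the three images have a common point. Hence $(\varphi,\psi,\chi)$ is a limit of triples of the kind already treated, and (\ref{three}) follows from the norm continuity of $\varphi\mapsto s_\varphi$.

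Letting $\chi$ vary in (\ref{three}), we see that the closed convex set
$$C_G:=s_\varphi+\C1+G$$
does not depend on the pure state $\varphi$ vanishing on $G$, and that its elements implement $\delta$ modulo $G$. By the Krein--Milman theorem, it contains $s_\varphi$ for every state $\varphi$ vanishing on $G$. So any such state may be used in the formula for $C_G$.

Let $c\in A$, and let $G_i\to G$ be a net with $\dist(c,C_{G_i})\ge r$. Choose states $\varphi_i$ vanishing on $G_i$, and pass to a subnet converging to a state $\varphi$. Upper semicontinuity of the norm functions shows that $\varphi$ vanishes on $G$ and that, for all $\lambda\in\C$,
$$\|c-s_\varphi-\lambda1+G\|\ge\limsup_i\|c-s_{\varphi_i}-\lambda1+G_i\|\ge r.$$
Thus $G\mapsto\dist(c,C_G)$ is upper semicontinuous. Lemma \ref{glue}, with $X=\Glimm(A)$, gives an element $a\in\bigcap_GC_G$, and $\delta=\delta_a$.

Now let $A$ be non-unital, with unitization $\tilde A$. We have $\sum a_nb_n=0$, since $D(1)=0$ in every irreducible representation. So (\ref{series}) defines a derivation of $\tilde A$ extending $\delta$. If $a+\lambda1$ implements this extension, with $a\in A$, then $\delta=\delta_a$. It therefore suffices to check that each $G\in\Glimm(\tilde A)$ is $3$-primal.

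If $Z(A)\subseteq G$, then by quasicentrality $A$ is the only primitive ideal of $\tilde A$ containing $G$, so $G=A$ is prime. Otherwise there is $z\in Z(A)$ with $1-z\in G$. For $f\in C_b(\Prim(A))$, the central element $fz$ is a scalar multiple of $z$ modulo $G\cap A$. Hence $f$ is constant on the primitive ideals of $A$ containing $G\cap A$, and so $G\cap A$ contains a Glimm ideal of $A$. If now $J_1J_2J_3=0$ in $\tilde A$, then $J_i\cap A\subseteq G$ for some $i$, and $J_i\subseteq zJ_i+(1-z)J_i\subseteq G$.
\end{proof}

\begin{remark}
The number $3$ cannot be replaced by $2$. In Example \ref{outer} all Glimm ideals are maximal, except for the ideal $G$ of null sequences. Any two of $\alpha,\beta,\gamma$ occur together in a summand of $\Delta(\alpha,\beta,\gamma)$. So any two ideals not contained in $G$ share a coordinate copy of $\MM_2(\C)$, and $G$ is $2$-primal.
\end{remark}

\end{document}
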